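\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\rc}{\mathbin{;}}
\newcommand{\cv}{^{\bot}}
\newcommand{\rid}{\mathsf{d}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\Rel}{\mathsf{Rel}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Adom}{Adom}
\DeclareMathOperator{\Aran}{Aran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\Img}{Img}

\begin{document}

\title{Range-kernel Duality and the Representation Problem for Domain Semigroups}
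\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that it is undecidable whether a finite semigroup with a domain operation is representable by binary relations, that the same is true for relations on finite sets, and that the finite representation property fails.
This holds also for domain-range semigroups, with ordinary or demonic composition, for antidomain semigroups and for Kleene algebras with domain, and it answers questions left open by \v{S}emrl.
We extend the duality between quotients and comprehensions in relational doctrines to kernels and ranges of arbitrary relations.
In its dual form, our proof gives the same results for semigroups with a single kernel operation.
We also determine when the converse restores decidability, obtaining a dichotomy for signatures with a domain operation.
\end{abstract}

\noindent\textbf{Keywords:} calculus of relations, domain semigroups, finite representation property, undecidability, duality

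\section{Introduction}
\label{sect:intro}

Since Tarski's work on the calculus of relations \cite{Tarski}, a basic question about any family of operations on binary relations has been which abstract algebras are isomorphic to algebras of relations.
For the full calculus, no algorithm answers it on finite algebras \cite{HH}, so it is natural to look for tractable fragments.
Among the most studied are those with a \emph{domain} operation, which sends a relation to the identity on the set where it is defined.
Domain and its variants (range, antidomain and antirange) bring predicates into the calculus, and they underlie the algebraic treatment of nondeterministic programs \cite{DMS,DJS}.

A signature has the \emph{finite representation property} if each of its finite representable algebras is representable on a finite set.
For first-order definable operations, this makes representability decidable.
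Ordered domain algebras, which have composition, converse, domain, range and order, enjoy the property \cite{HM13}, and so do their variants considered in \cite{Semrl}, all of which keep the converse.
Without the converse, much less is known.
Representable domain semigroups and domain-range semigroups are not finitely axiomatizable \cite{HM11}, and neither are domain-range semigroups with demonic composition \cite{Semrl}, although the equational theories of both kinds of domain-range semigroups are finitely based \cite{JM}.
The finite representation property for these three classes is left open in \cite{Semrl}, and to our knowledge so is the decidability of representability.
The undecidability proofs of \cite{HH,HJ,Neuzerling,HJS} use intersections, complements or kernels, which domain semigroups do not have.

In this paper, we settle all these questions in the negative (Theorem~\ref{thm:domain}).
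To treat kernels as well, we use the duality of Dagnino and Pasquali \cite{DP}: reversing the order on relations exchanges equivalence relations with predicates, and quotients with comprehensions.
We observe that it also exchanges the kernel of an arbitrary relation with its range.
Thus ranges and kernels provide dual ways of declaring sorts inside a one-sorted algebra, as comprehensions or as quotients, so one construction serves both.
In this way we obtain undecidability for composition with a single kernel operation (Theorem~\ref{thm:kernel}), whereas \cite{HJS} treats kernel and cokernel together.
As for the construction itself, the equation $\beta\rc\alpha=\rid$ holds both for quotients and for comprehensions, and a single inequality tells them apart.
If we force that inequality, then $\beta$ is the converse of $\alpha$ in every representation, even though the converse is not in the signature.
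A finite algebra can thus prescribe the converses of some of its elements, while the converses of the others exist only in the representation, where they carry out an arbitrary group computation.

Some ingredients have precedents.
The passage from the word problem to finite multiplication tables goes back to Evans \cite{Evans} and is the basis of \cite{HJ}.
Sapir \cite{Sapir} showed that two finite semigroups glued along a common part can simulate a machine; in our argument these roles are played by a finite algebra and its mirror image.
That domain elements force inclusions in every representation is exploited in \cite{HM11,Semrl}.

We proceed as follows.
Section~\ref{sect:overview} explains the source of undecidability at the level of involutive monoids, and Section~\ref{sect:prelim} collects the background.
Section~\ref{sect:duality} develops the duality between ranges and kernels, as well as the lemmas which Section~\ref{sect:main} applies to prove the main theorems.
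Section~\ref{sect:converse} studies the effect of adding the converse, and Section~\ref{sect:conclu} contains some final comments.

\section{Hiding a group in a finite semigroup: an overview}
\label{sect:overview}

We write $\alpha\rc\beta$ for the composition of relations, from left to right, $\alpha\cv$ for the converse and $\rid$ for the identity.
Let $H$ be a group with at least three elements. For $h\in H$, consider the translation by $h$ and its complement:
\[
t_h=\{(x,y)\mid y=xh\}\qquad c_h=\{(x,y)\mid y\ne xh\}.
\]
They satisfy
\begin{equation}\label{eq:heads}
c_g\rc t_h=t_g\rc c_h=c_{gh}\qquad c_g\rc c_h=H\times H\qquad c_h\cv=c_{h^{-1}}.
\end{equation}
Finitely many translations usually generate an infinite semigroup.
To prevent this, we take two copies $X_1$ and $X_2$ of $H$ and let translations go only from $X_1$ to $X_2$. We call them \emph{letters}.
The relations $c_h$, which we call \emph{heads}, may go in any direction, since a product containing two of them is a full relation.
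Hence finitely many letters and heads generate only finitely many relations.

On the other hand, a head remembers its group element, and it can absorb or emit a letter, like the head of a Turing machine.
If the converses of letters are available, one can build tapes of any length, and the group reappears.
To state this precisely, we fix a format for instances of the word problem.

\begin{definition}\label{def:table}
A \emph{table} consists of a finite set $A$, two elements $e,a\in A$ and a set $T\subseteq A^3$ such that, for every $g\in A$, the triples $(e,g,g)$ and $(g,e,g)$ are in $T$, and so are $(g,g',e)$ and $(g',g,e)$ for some $g'\in A$.
A \emph{realization} of the table in a group $H$ is a map $g\mapsto[g]$ from $A$ to $H$ such that $[g][h]=[k]$ for all $(g,h,k)\in T$, and $[a]\neq1$.
\end{definition}

We denote a table just by $T$. Note that $[e]=1$ in every realization.

\begin{proposition}\label{prop:core}
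Let $T$ be a table and $M$ a monoid with an involution $(-)\cv$ that reverses products.
Suppose that $M$ has elements $\lambda_g,n_g,m_g$, for $g\in A$, such that $n_a\ne n_e$ and
\[
n_g\rc\lambda_h=m_k\quad\text{for }(g,h,k)\in T,\qquad
\lambda_e\rc m_g\cv=n_g\cv,\qquad
\lambda_g\rc m_e\cv=n_g .
\]
Then $T$ has a realization, and it has one in a finite group if $M$ is finite.
\end{proposition}
\begin{proof}
Put $p_g=\lambda_g\rc\lambda_e\cv$. For $(g,h,k)\in T$ we have
\[
n_g\rc p_h=m_k\rc\lambda_e\cv=(\lambda_e\rc m_k\cv)\cv=n_k .
\]
In particular, $n_e\rc p_g=n_g$.
Moreover, $n_e=\lambda_e\rc m_e\cv=n_e\cv$, and so
\[
p_g\rc n_e=\lambda_g\rc(n_e\rc\lambda_e)\cv=\lambda_g\rc m_e\cv=n_g .
\]
Thus $n_e$ commutes with every $p_g$.

Let $\Omega$ be the set of elements $n_e\rc p$, where $p$ is a possibly empty product of elements $p_g$.
For $\omega=n_e\rc p=p\rc n_e$ and $(g,h,k)\in T$, we get
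\[
\omega\rc p_g\rc p_h=p\rc n_g\rc p_h=p\rc n_k=\omega\rc p_k
\qquad\text{and}\qquad
\omega\rc p_e=\omega .
\]
So the maps $\omega\mapsto\omega\rc p_g$ of $\Omega$ multiply as $T$ prescribes, and $e$ gives the identity.
Since every $g$ has an inverse in the table, these maps are permutations.
The one given by $a$ sends $n_e$ to $n_a\neq n_e$. This is a realization in the symmetric group of $\Omega$.
\end{proof}

Given a realization, the hypotheses hold if we take for $\lambda_g$ the letter $t_{[g]}$, and for $n_g$ and $m_g$ the head $c_{[g]}$, from $X_1$ to $X_1$ and from $X_1$ to $X_2$ respectively.
The point is that the hypotheses mention only converses of heads, while the proof also uses the converse of a letter.
We will apply the proposition to the monoid of \emph{all} relations on the base of a representation.
What remains is to force the converses of heads in signatures that have no converse, without losing finiteness.

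\section{Preliminaries}
\label{sect:prelim}

\subsection{Relational doctrines and their opposites}

We recall from \cite{DP} the few notions we need.
A \emph{relational doctrine} $R$ assigns a poset $R(X,Y)$ of relations to each pair of objects of a base category, contravariantly in both.
It has identities $\rid_X$ and monotone operations of composition and converse, which obey the laws of a category with involution and are laxly preserved by reindexing.
Every arrow $f$ of the base has a graph $\Gamma_f$, which is total ($\rid\le\Gamma_f\rc\Gamma_f\cv$) and functional ($\Gamma_f\cv\rc\Gamma_f\le\rid$).
Its kernel and its image are $\ker_f=\Gamma_f\rc\Gamma_f\cv$ and $\Img_f=\Gamma_f\cv\rc\Gamma_f$.

An \emph{equivalence relation} is a symmetric $\rho\in R(X,X)$ with $\rid\le\rho$ and $\rho\rc\rho\le\rho$.
A \emph{predicate} is a symmetric $\phi\in R(X,X)$ with $\phi\le\rid$ and $\phi\le\phi\rc\phi$.
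Both are symmetric idempotents.

The \emph{opposite} doctrine $R\op$ is based on the opposite category and has $R\op(X,Y)=R(Y,X)\op$, with composition reversed and with the same identities, converses and graphs.
By \cite[Section~5]{DP}, the equivalence relations, kernels of arrows and quotient arrows of $R$ are, respectively, the predicates, images of arrows and comprehension arrows of $R\op$.
In the doctrine $\Rel$ of relations between sets, predicates are the subsets of the identity, comprehension arrows are the injections and quotient arrows are the surjections.
In $\Rel$ we identify a function with its graph.

\subsection{Signatures and representations}

For a relation $\alpha$ on a set $B$, write $x\alpha=\{y\mid x\mathrel{\alpha}y\}$ and put
\begin{align*}
\Dom\alpha&=\{(x,x)\mid x\alpha\neq\emptyset\}&\Ran\alpha&=\Dom(\alpha\cv)\\
\Adom\alpha&=\{(x,x)\mid x\alpha=\emptyset\}&\Aran\alpha&=\Adom(\alpha\cv)\\
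\Ker\alpha&=\{(x,y)\mid x\alpha=y\alpha\}&\Cok\alpha&=\Ker(\alpha\cv).
\end{align*}
We call $\Dom$, $\Ran$, $\Adom$ and $\Aran$ the \emph{domain operations}.
The \emph{demonic composition} is
\[
\alpha\ast\beta=\Adom(\alpha\rc\Adom\beta)\rc\alpha\rc\beta .
\]
It equals $\alpha\rc\beta$ whenever $\Ran\alpha\subseteq\Dom\beta$.
We also consider union $+$, inclusion $\le$, reflexive-transitive closure $(-)^\star$, and the constants $0=\emptyset$, $\top=B\times B$ and $\rid$.

A \emph{signature} $\tau$ is a set of symbols chosen among these, composition and converse.
A \emph{proper} $\tau$-structure with \emph{base} $B$ is a set of relations on $B$ closed under the operations in $\tau$.
A $\tau$-structure is \emph{representable} if it is isomorphic to a proper one, and \emph{finitely representable} if the base can be taken finite.

\begin{definition}
A signature $\tau$ is \emph{wild} if representability and finite representability of finite $\tau$-structures are both undecidable, and some finite $\tau$-structure is representable but not finitely representable.
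\end{definition}

We use three classical results on finitely presented groups.
There is one with undecidable word problem \cite{Novikov,Boone}.
There is one for which it is undecidable whether a given word is trivial in all finite quotients (Slobodskoi \cite{Slobodskoi}; see also \cite{BW}).
And there is an infinite one with no nontrivial finite quotient \cite{Higman}.

From a finite presentation of a group $G$ and a word $w$, one computes a table as follows.
The set $A$ consists of $e$, the generators, the nonempty prefixes of $w$ and of the relators, and a formal inverse for each of these.
The triples say that $e$ is neutral, that formal inverses are inverses, that each prefix is the product of the previous one (or $e$) and its last letter, and that each relator equals $e$.
The element $a$ is $w$, or $e$ if $w$ is empty.
Realizations in $H$ then correspond to homomorphisms $G\to H$ that do not send $w$ to $1$.
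So it is undecidable whether a table has a realization, it is undecidable whether it has one in a finite group, and some table has realizations only in infinite groups.

In what follows, a \emph{system} is a finite set of conditions $s=t$ and $s\ne t$ between terms.

\begin{lemma}\label{lem:reduction}
Let $\tau$ be a signature. Suppose that from each table $T$ one can compute a number $b$ and a system $\Phi$ over $\tau$ with the following properties.
\begin{enumerate}
\item If $T$ has a realization in a group $H$ with at least three elements, then $\Phi$ has a solution in a proper $\tau$-structure with at most $b$ elements, whose base is finite if $H$ is.
\item If $\Phi$ has a solution consisting of relations on a set $B$, then $T$ has a realization, and it has one in a finite group if $B$ is finite.
\end{enumerate}
Then $\tau$ is wild.
\end{lemma}
\begin{proof}
We can list, up to isomorphism, the finitely many $\tau$-structures with at most $b$ elements in which $\Phi$ has a solution.
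A realization in $H$ gives one in $H\times\mathbb{Z}/3\mathbb{Z}$, so the size restriction on $H$ is harmless.
Hence $T$ has a realization if and only if some structure in the list is representable, and it has one in a finite group if and only if some structure in the list is finitely representable.
The three claims follow from the three facts on tables stated above.
\end{proof}

\section{Ranges are the dual of kernels}
\label{sect:duality}

The duality of \cite{DP} relates kernels and images of arrows.
We begin by extending it to all relations.

\begin{definition}
Let $R$ be a relational doctrine and $\alpha\in R(X,Y)$.
The \emph{range} of $\alpha$, if it exists, is the least predicate $\phi$ on $Y$ such that $\alpha\le\alpha\rc\phi$.
The \emph{kernel} of $\alpha$, if it exists, is the greatest equivalence relation $\rho$ on $X$ such that $\rho\rc\alpha\le\alpha$.
\end{definition}

\begin{proposition}\label{prop:duality}
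A relation is the kernel of $\alpha$ in $R$ if and only if it is the range of $\alpha$ in $R\op$.
For an arrow $f$, the range of $\Gamma_f$ is $\Img_f$ and its kernel is $\ker_f$.
\end{proposition}
\begin{proof}
We have $\alpha\in R\op(Y,X)$, and the $R\op$-predicates on $X$ are the $R$-equivalence relations.
The inequality $\alpha\le\alpha\rc\rho$ of $R\op$ is the inequality $\rho\rc\alpha\le\alpha$ of $R$, and least elements in $R\op$ are greatest elements in $R$.
This proves the first claim.
Totality gives $\Gamma_f\le\Gamma_f\rc\Img_f$.
If $\Gamma_f\le\Gamma_f\rc\phi$, then $\Img_f\le\Img_f\rc\phi\le\phi$ by functionality.
The claim on $\ker_f$ follows by duality.
\end{proof}

\begin{example}
In $\Rel$, the range of $\alpha$ is $\Ran\alpha$.
An equivalence relation $\rho$ satisfies $\rho\rc\alpha\subseteq\alpha$ exactly when $\rho$-related points have the same image under $\alpha$, so the kernel of $\alpha$ is $\Ker\alpha$.
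Thus, up to the direction of composition, representing a semigroup with a kernel operation in $\Rel$ is the same as representing a semigroup with a range operation in $\Rel\op$.
\end{example}

The duality does not by itself transfer undecidability from one problem to the other, as it replaces $\Rel$ by a different doctrine.
It does allow the two problems to share one argument, whose two steps we now describe.

\subsection{Forcing a converse}

A symmetric idempotent relation on a set $B$ is a partial equivalence relation, so it describes a quotient of a subset of $B$. We think of it as a sort.
Ranges give sorts that are comprehensions, and kernels give sorts that are quotients.

Consider relations $\alpha$ and $\beta$ going in opposite directions between two sorts, with $\beta\rc\alpha$ an identity.
This happens when $\alpha$ is a quotient arrow with converse $\beta$, and dually when $\beta$ is a comprehension arrow with converse $\alpha$.
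In the first case $\alpha\rc\beta$ lies above the identity, and in the second it lies below.
We need the first case, because injections and their converses generate only partial bijections, and heads are not partial bijections.

\begin{lemma}\label{lem:converse}
Let $\rho$ and $\sigma$ be symmetric idempotent relations on a set $B$, and let $\alpha=\rho\rc\alpha\rc\sigma$ and $\beta=\sigma\rc\beta\rc\rho$ satisfy $\beta\rc\alpha=\sigma$.
Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $\rho$ is an equivalence relation, and $\alpha\rc\beta$ is $\Ker\alpha$ or $\Cok\beta$;
\item[(b)] $\rho$ is a predicate, and $\rho=\gamma\rc\rho\rc\delta$ and $\alpha\rc\beta=\gamma\rc\delta$ for some relations $\gamma,\delta$;
\item[(c)] $\rho$ and $\sigma$ are predicates, and $\Dom\alpha=\rho=\Ran\beta$.
\end{enumerate}
Then $\beta=\alpha\cv$.
\end{lemma}
\begin{proof}
We first show that $\rho\subseteq\alpha\rc\beta$.
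In case (a), from $\rho\rc\alpha=\alpha$ and $\rho\rc\beta\cv=\beta\cv$ we get $\rho\subseteq\Ker\alpha$ and $\rho\subseteq\Cok\beta$, by the maximality of kernels.
In case (b), $\rho=\gamma\rc\rho\rc\delta\subseteq\gamma\rc\delta$, since $\rho\subseteq\rid$.
In case (c), if $z\mathrel\rho z$, then $z\mathrel\alpha x$ and $x'\mathrel\beta z$ for some $x,x'$.
So $x'\mathrel\sigma x$, that is $x'=x$, and $(z,z)\in\alpha\rc\beta$.

The rest is the familiar fact that adjoint relations are converse to each other \cite{FS}.
Suppose that $z\mathrel\alpha x$ or $x\mathrel\beta z$.
In both cases $z\mathrel\rho z$, so there is $x'$ with $z\mathrel\alpha x'$ and $x'\mathrel\beta z$.
If $z\mathrel\alpha x$, then $x'\mathrel\sigma x$, and $x\mathrel\sigma x'\mathrel\beta z$ gives $x\mathrel\beta z$.
If $x\mathrel\beta z$, then $x\mathrel\sigma x'$, and $z\mathrel\alpha x'\mathrel\sigma x$ gives $z\mathrel\alpha x$.
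\end{proof}

In case (a) a quotient is specified directly by its kernel. In cases (b) and (c) it is specified by means of predicates alone.

\subsection{Sorts as comprehensions and sorts as quotients}

The second step turns a many-sorted family of relations into a one-sorted algebra, in two dual ways.

\begin{definition}
An \emph{admissible category} $\CC$ has finitely many objects, each of which carries a nonempty set.
Its morphisms from $S$ to $S'$ form a finite set of total and surjective relations between the corresponding sets, which includes the full relation.
Composition and identities are those of relations.
We write $|\CC|$ for the number of morphisms.
\end{definition}

For the first construction, let $B$ be the disjoint union of two copies of each object, with comprehension arrows $k_{S,0},k_{S,1}\colon S\to B$.
For a relation $\alpha$ from $S$ to $S'$ and $i,j\in\{0,1\}$, put $\alpha^{ij}=k_{S,i}\cv\rc\alpha\rc k_{S',j}$.
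Let $\Sigma\CC$ be the set of all unions, the empty one included, of relations $\alpha^{ij}$ with $\alpha$ a morphism of $\CC$.

\begin{lemma}\label{lem:sum}
Let $\CC$ be an admissible category.
\begin{enumerate}
\item $\Sigma\CC$ has at most $2^{4|\CC|}$ elements and is closed under $\rc$, $\ast$, $+$, $(-)^\star$, $0$, $\top$, $\rid$ and the domain operations. It is closed under converse if $\CC$ is.
\item The map $\alpha\mapsto\alpha^{00}$ is injective on relations from $S$ to $S'$, and it preserves composition, unions, converses, domains and ranges.
\item If $\alpha$ and $\beta$ are unions of morphisms from $S$ to $S'$, and $\phi=\rid_{S'}^{00}$, then there are $\gamma,\delta\in\Sigma\CC$ such that
\[
\gamma\rc\phi\rc\delta=\alpha^{00}\qquad
\gamma\rc\Adom\phi\rc\delta=\beta^{00}\qquad
\gamma\rc\delta=(\alpha+\beta)^{00}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The product $\alpha^{ij}\rc\beta^{j'l}$ is $(\alpha\rc\beta)^{il}$ if $j=j'$ and the morphisms are composable, and it is empty otherwise.
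Since morphisms are total and surjective, the domain and the range of an element of $\Sigma\CC$ are unions of relations $\rid_S^{ii}$.
Hence so are its antidomain and its antirange.
Closure under $\ast$ follows from the definition of $\ast$, and closure under $(-)^\star$ from finiteness.
The remaining claims in items 1 and 2 are immediate.
For item 3, take $\gamma=\alpha^{00}+\beta^{01}$ and $\delta=\rid_{S'}^{00}+\rid_{S'}^{10}$.
\end{proof}

Dually, let $B$ be the product of the objects, with quotient arrows $q_S\colon B\to S$.
For a relation $\alpha$ from $S$ to $S'$, put $\hat\alpha=q_S\rc\alpha\rc q_{S'}\cv$.
Let $\Pi\CC$ consist of $\emptyset$, $\rid_B$ and the relations $\hat\alpha$ with $\alpha$ a morphism of $\CC$.

\begin{lemma}\label{lem:product}
Let $\CC$ be an admissible category closed under $\Ker$ and $\Cok$.
\begin{enumerate}
\item $\Pi\CC$ has at most $|\CC|+2$ elements and is closed under $\rc$, $\ast$, $\Ker$, $\Cok$, $0$, $\top$, $\rid$ and the domain operations.
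\item The map $\alpha\mapsto\hat\alpha$ is injective on relations from $S$ to $S'$, and it preserves composition, kernels and cokernels.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $q_S\cv\rc q_S=\rid_S$, the map is injective and preserves composition.
We have $x\hat\alpha=q_{S'}^{-1}(q_S(x)\alpha)$, and taking preimages along a surjection is injective. So kernels are preserved, and symmetrically so are cokernels.
If two morphisms $\alpha$ and $\beta$ are not composable, then $\hat\alpha\rc\hat\beta=\top$, because distinct coordinates of a point of $B$ can be chosen independently, $\alpha$ is total and $\beta$ is surjective.
The relation $\top$ is the image of any full relation of $\CC$.
Finally, all nonempty elements of $\Pi\CC$ are total and surjective. Hence $\ast$ coincides with $\rc$, and the domain operations take only the values $\emptyset$ and $\rid_B$.
\end{proof}

\section{Undecidability of representability}
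\label{sect:main}

\subsection{A finite category of relations}

Fix a table $T$ and a realization in a group $H$ with at least three elements.
In view of Lemma~\ref{lem:converse}, we want to write each head as the converse of a quotient arrow followed by a quotient arrow.
One additional sort is enough for all of them.

Let $X_1$ and $X_2$ be copies of $H$, and let $I=\{0\}\cup(\{1,2\}\times A)$.
Put $X(0)=X_1$ and $X(j,g)=X_j$, and define
\[
Z=\Big\{z\in\prod_{i\in I}X(i)\ \Big|\ z_{j,g}\ne z_0[g]\text{ for all }j,g\Big\}.
\]
Let $\pi_i\colon Z\to X(i)$ be the projections. Since $H$ has at least three elements, we have
\begin{equation}\label{eq:proj}
\pi_i\cv\rc\pi_i=\rid\qquad
\pi_0\cv\rc\pi_{j,g}=c_{[g]}\qquad
\pi_i\cv\rc\pi_{i'}=X(i)\times X(i'),
\end{equation}
the last for distinct $i,i'\neq0$.
Let $\CC$ be the category with objects $X_1$, $X_2$ and $Z$ generated by the relations $\pi_i$ and $\pi_i\cv$ and by the letters $\lambda_g=t_{[g]}\colon X_1\to X_2$.

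\begin{lemma}\label{lem:finite}
The category $\CC$ is admissible and closed under $\Ker$ and $\Cok$.
Moreover, $|\CC|$ is bounded by a computable function of $|A|$ that does not depend on the realization.
\end{lemma}
\begin{proof}
The generators are total and surjective, hence so are all morphisms.
Cut a product of generators at its passages through $X_1$ and $X_2$.
This shows that every morphism other than $\rid_Z$ has the form $\xi\rc\omega\rc\zeta$, where $\xi$ is an identity or some $\pi_i$, where $\zeta$ is an identity or some $\pi_i\cv$, and where $\omega$ is a product of letters and of relations $\pi_i\cv\rc\pi_{i'}$.
By \eqref{eq:proj}, each of the latter is an identity, a full relation or a head $c_h$ with $h=[g]^{\pm1}$.

If a full relation or two heads occur in $\omega$, then $\omega$ is full by \eqref{eq:heads}.
Otherwise, since two letters are never composable, $\omega$ is an identity, a letter, or a head with at most one letter on each side.
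In the last case $\omega=c_h$, where $h$ is a product of at most three elements $[g]^{\pm1}$.
This gives the bound.
The full relation on $X_1$ is a morphism, and every object has morphisms to and from $X_1$, so all full relations are morphisms.

If $\omega$ is full, so are the kernel and the cokernel of $\xi\rc\omega\rc\zeta$.
If not, $\omega$ is a bijection or the complement of one, so distinct points have distinct images under $\omega$, and hence under $\omega\rc\zeta$.
Therefore the kernel is $\xi\rc\xi\cv$ and, symmetrically, the cokernel is $\zeta\cv\rc\zeta$. Both are morphisms of $\CC$.
\end{proof}

We now write down a system $\Phi_0$ that depends only on $T$ and uses only composition.
Each variable has a type, which serves only as bookkeeping.
The variables are
\[
1_S\colon S\to S\qquad
\lambda_g\colon X_1\to X_2\qquad
\pi_i\colon Z\to X(i)\qquad
\bar\pi_i\colon X(i)\to Z
\]
for $S\in\{X_1,X_2,Z\}$, $g\in A$ and $i\in I$. With the abbreviations
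\[
n_g=\bar\pi_0\rc\pi_{1,g}\qquad
\bar n_g=\bar\pi_{1,g}\rc\pi_0\qquad
m_g=\bar\pi_0\rc\pi_{2,g}\qquad
\bar m_g=\bar\pi_{2,g}\rc\pi_0,
\]
the conditions are:
\begin{enumerate}
\item[(E1)] $x=1_S\rc x\rc1_{S'}$ for each variable $x\colon S\to S'$;
\item[(E2)] $\bar\pi_i\rc\pi_i=1_{X(i)}$ for $i\in I$;
\item[(E3)] $n_g\rc\lambda_h=m_k$ for $(g,h,k)\in T$;
\item[(E4)] $\lambda_e\rc\bar m_g=\bar n_g$ and $\lambda_g\rc\bar m_e=n_g$ for $g\in A$;
\item[(E5)] $n_a\neq n_e$.
\end{enumerate}
By \eqref{eq:heads} and \eqref{eq:proj}, $\Phi_0$ has a solution in $\CC$, in which $1_S=\rid_S$ and $\bar\pi_i=\pi_i\cv$. We call it the \emph{standard solution}.

\begin{lemma}\label{lem:complete}
Suppose that $\Phi_0$ has a solution consisting of relations on a set $B$, in which $\bar\pi_i=\pi_i\cv$ for all $i\in I$.
Then $T$ has a realization, and it has one in a finite group if $B$ is finite.
\end{lemma}
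\begin{proof}
We have $\bar n_g=n_g\cv$ and $\bar m_g=m_g\cv$.
So (E3)--(E5) are the hypotheses of Proposition~\ref{prop:core} for the monoid of all relations on $B$.
\end{proof}

\subsection{Kernels}

When sorts are quotients, the missing hypothesis of Lemma~\ref{lem:complete} can be imposed directly.

\begin{theorem}\label{thm:kernel}
Let $\tau$ be a signature that contains composition and at least one of $\Ker$ and $\Cok$, and does not contain converse, $+$ or $(-)^\star$.
Then $\tau$ is wild.
\end{theorem}
\begin{proof}
We verify the hypotheses of Lemma~\ref{lem:reduction}.
If $\Ker\in\tau$, let $\Phi$ be $\Phi_0$ together with
\[
\Ker 1_S=1_S\qquad\pi_i\rc\bar\pi_i=\Ker\pi_i
\]
for all $S$ and $i$. Otherwise, use $\Cok 1_S=1_S$ and $\pi_i\rc\bar\pi_i=\Cok\bar\pi_i$ instead.

Given a realization, the standard solution satisfies these equations, since the $\pi_i$ are functions.
By Lemmas~\ref{lem:product} and~\ref{lem:finite}, its image in $\Pi\CC$ is a solution of $\Phi$ in a proper $\tau$-structure of computably bounded size.
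The base is finite if $H$ is.

Conversely, in any solution consisting of relations on a set $B$, each $1_S$ is an equivalence relation.
By (E1) and (E2), case (a) of Lemma~\ref{lem:converse} applies to $\alpha=\pi_i$ and $\beta=\bar\pi_i$, with $\rho=1_Z$ and $\sigma=1_{X(i)}$.
So $\bar\pi_i=\pi_i\cv$, and Lemma~\ref{lem:complete} applies.
\end{proof}

\subsection{Domains and ranges}

We now pass to the other side of the duality, where sorts are comprehensions.

\begin{theorem}\label{thm:domain}
Let $\tau$ be a signature that does not contain converse, $\Ker$ or $\Cok$. Suppose that
\begin{enumerate}
\item $\tau$ contains composition and at least one domain operation, or
\item $\tau$ contains $\ast$, $\Dom$ and $\Ran$.
\end{enumerate}
Then $\tau$ is wild.
\end{theorem}
\begin{proof}
We use Lemma~\ref{lem:reduction} again.
Given a realization, $\Sigma\CC$ is a proper $\tau$-structure of computably bounded size, by Lemmas~\ref{lem:sum} and~\ref{lem:finite}. Its base is finite if $H$ is.

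In case 1, one of the operations $\Dom$, $\Ran$, $\Adom\circ\Adom$ and $\Aran\circ\Aran$ is given by a $\tau$-term. Call it $P$.
Its fixed points are exactly the predicates.
Let $\Phi$ be $\Phi_0$ together with
\[
P(1_S)=1_S\qquad
1_Z=\gamma_i\rc1_Z\rc\delta_i\qquad
\pi_i\rc\bar\pi_i=\gamma_i\rc\delta_i
\]
for all $S$ and $i$, where $\gamma_i$ and $\delta_i$ are new variables.
The image of the standard solution under $\alpha\mapsto\alpha^{00}$ extends to a solution of $\Phi$ in $\Sigma\CC$.
Indeed, $\gamma_i$ and $\delta_i$ are provided by Lemma~\ref{lem:sum}(3) for $\alpha=\rid_Z$ and $\beta=\pi_i\rc\pi_i\cv$, because $\alpha\subseteq\beta$.
Conversely, in any solution consisting of relations on a set $B$, each $1_S$ is a predicate.
So case (b) of Lemma~\ref{lem:converse} gives $\bar\pi_i=\pi_i\cv$, and Lemma~\ref{lem:complete} applies.

In case 2, let $\Phi$ be obtained from $\Phi_0$ by replacing composition with $\ast$ and adding
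\[
\Dom x=1_S\qquad\Ran x=1_{S'}
\]
for each variable $x\colon S\to S'$.
Consider any assignment of relations that satisfies the added equations.
By induction on terms, a well-typed term from $S$ to $S'$ has domain $1_S$ and range $1_{S'}$, and its value does not change if $\ast$ is replaced by composition.
All terms of $\Phi_0$ are well typed.
Hence the solutions of $\Phi$ are precisely the solutions of $\Phi_0$ that satisfy the added equations.
The image of the standard solution in $\Sigma\CC$ is one of them.
In any of them, case (c) of Lemma~\ref{lem:converse} gives $\bar\pi_i=\pi_i\cv$, and Lemma~\ref{lem:complete} applies.
\end{proof}

\begin{corollary}\label{cor:classes}
For each of the following classes, representability and finite representability of finite members are undecidable, and the finite representation property fails:
domain semigroups, domain-range semigroups with ordinary or demonic composition, antidomain semigroups, ordered domain-range semigroups, and Kleene algebras with domain.
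\end{corollary}
\begin{proof}
Their signatures are covered by Theorem~\ref{thm:domain}.
Each class is defined by finitely many axioms that hold in proper structures and can be checked on finite ones. So restricting the input to its members does not affect the conclusion.
\end{proof}

Undecidability also shows that, for these signatures, no single sentence of first-order or second-order logic defines representability among finite structures.
This strengthens the corresponding non-finite axiomatizability results of \cite{HM11,Semrl}.

\begin{remark}
The range cannot be omitted from case 2 of Theorem~\ref{thm:domain}, since the representable $\{\ast,\Dom\}$-structures are finitely axiomatizable \cite{HS}.
On the other hand, when both $\Dom$ and $\Ran$ are present, very few predicates are needed.
The system of case 2 works equally well with ordinary composition, and the relations $\alpha^{00}$, for $\alpha$ in $\CC$, together with $\emptyset$ are already closed under $\rc$, $\ast$, $\Dom$ and $\Ran$.
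So, for $\{\rc,\Dom,\Ran\}$ and $\{\ast,\Dom,\Ran\}$, both problems remain undecidable on structures with only three nonzero domain elements.
\end{remark}

\section{Interaction with the converse}
\label{sect:converse}

The category $\CC$ becomes infinite, for suitable realizations, as soon as it is closed under converse.
This cannot be avoided, in view of the following result.

\begin{theorem}[\cite{HM13,Semrl}]\label{thm:known}
Every signature consisting of composition, converse, $\Dom$, $\Ran$ and any subset of $\{\le,0,\rid\}$ has the finite representation property.
\end{theorem}

In this section we show that the converse does not help once union or antidomain is present.
The translations now have to be hidden in a different way.
We place them inside tuples, where they are visible only when two given coordinates agree, and we use unions of inequality relations to state their laws.

\begin{theorem}\label{thm:converse}
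Let $\tau$ be a signature that contains composition, converse and a domain operation, and does not contain $\Ker$ or $\Cok$.
If $\tau$ contains $+$, $\Adom$ or $\Aran$, then it is wild.
\end{theorem}
\begin{proof}
Because of the converse, $\Dom$ is given by a $\tau$-term, and so is $\Adom$ if $\Aran\in\tau$.
We verify the hypotheses of Lemma~\ref{lem:reduction}, assuming at first that $+\in\tau$.

\medskip\noindent\emph{The category.}
Fix a realization in a group $H$ with at least three elements, and let $J$ be $A$ with two new elements $u$ and $v$ added. Put $X=H$ and
\[
Y=\{s\in H^J\mid \text{if }s_u=s_e\text{, then }s_g=s_e[g]\text{ for all }g\in A\}.
\]
Let $\pi_i\colon Y\to X$ be the projections, $N$ the inequality relation on $X$ and $U=X\times X$.
Let $\epsilon$ be the equivalence relation on $Y$ that relates $s$ and $t$ when $s_e=t_e$ and $s_v=t_v$.

Any two coordinates of a point of $Y$ can be prescribed arbitrarily, and so can the coordinates $e$ and $v$ together with any third one.
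Indeed, if both $u$ and $e$ are prescribed, we set $s_g=s_e[g]$ for $g\in A$, and otherwise we arrange $s_u\ne s_e$.
Hence $\pi_i\cv\rc\pi_j$ is $\rid_X$ if $i=j$ and $U$ otherwise, while $\epsilon\rc\pi_i$ is $\pi_i$ if $i\in\{e,v\}$ and full otherwise.
Also $N\rc N=U$.
It follows that the relations
\[
\mu\qquad\pi_i\rc\mu\qquad\mu\rc\pi_j\cv\qquad\pi_i\rc\mu\rc\pi_j\cv\qquad\rid_Y\qquad\epsilon,
\]
for $\mu\in\{\rid_X,N,U\}$ and $i,j\in J$, form an admissible category $\DD$.
It is closed under converse and has at most $3(|J|+1)^2+2$ morphisms.

\medskip\noindent\emph{The system.}
Take variables $1_X,1_Y,N,U,\epsilon$ and $\pi_i$ for $i\in J$.
Abbreviate $\pi_i\rc N\rc\pi_j\cv$ by $\nu_{ij}$, and $\alpha+\beta=\beta$ by $\alpha\le\beta$.
Let $\Phi$ consist of the following conditions:
\begin{enumerate}
\item[(F1)] $\Dom1_X=1_X$, $\Dom\pi_i=1_Y$ and $\pi_i\cv\rc\pi_i=1_X$ for $i\in J$;
\item[(F2)] $U=1_X+N=1_X\rc U\rc1_X=U\rc U=U\cv$ and $N\ne U$;
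\item[(F3)] $\pi_e\cv\rc\pi_i=U$ for $i\ne e$;
\item[(F4)] $\epsilon\rc\pi_e=\pi_e$, $\epsilon\rc\pi_v=\pi_v$ and $\epsilon\rc\pi_u=\pi_e\rc U$;
\item[(F5)] $\nu_{kh}\le\nu_{ev}+\nu_{uv}+\nu_{ge}+\nu_{gu}$ for $(g,h,k)\in T$;
\item[(F6)] $1_Y\le\nu_{ev}+\nu_{uv}+\nu_{av}$.
\end{enumerate}
The relations just constructed satisfy (F1)--(F4).
For (F5), suppose that $(s,t)$ is not in the right-hand side.
Then $s_e=t_v=s_u$ and $t_e=s_g=t_u$, so $t_h=s_g[h]=s_e[g][h]=s_k$.
For (F6), if $s_e=s_v=s_u$, then $s_a=s_e[a]\neq s_v$.
By Lemma~\ref{lem:sum}, $\Phi$ thus has a solution in $\Sigma\DD$, which is a proper $\tau$-structure of computably bounded size. Its base is finite if $H$ is.

\medskip\noindent\emph{Recovering a realization.}
Consider any solution consisting of relations on a set $B$.
By (F1), $1_X$ and $1_Y$ are the identities on some subsets $X'$ and $Y'$, and each $\pi_i$ is a function $s\mapsto s_i$ from $Y'$ to $X'$.
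By (F2), $U$ is an equivalence relation on $X'$, and there is $x_0\in X'$ with $(x_0,x_0)\notin N$.
Let $C$ be the $U$-class of $x_0$, and let $C_0=\{x\in C\mid(x,x)\notin N\}$.
Since $U=1_X+N$, for $x,y\in C$ we have
\begin{equation}\label{eq:sound}
(x,y)\notin N\quad\text{if and only if}\quad x=y\in C_0 .
\end{equation}
By (F3), if $s_e\in C$, then all coordinates of $s$ are in $C$.

Given $x,y,z\in C$, there is $s\in Y'$ with $s_e=x$, $s_v=y$ and $s_u=z$.
Indeed, (F3) gives $t$ with $t_e=x$ and $t_v=y$.
The last equation of (F4) gives $s$ with $t\mathrel\epsilon s$ and $s_u=z$, and the first two give $s_e=x$ and $s_v=y$.

For $x\in C_0$, choose $s^x$ whose coordinates $e$, $u$ and $v$ are all equal to $x$, and put $x\cdot h=s^x_h$ for $h\in A$.
Let $s$ be any point with $s_e=s_u=x$, for instance $s^x$ itself.
The pair $(s,s^x)$ is not in the right-hand side of (F5) for the triple $(e,h,h)$.
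So $(s_h,s^x_h)\notin N$, and \eqref{eq:sound} gives
\begin{equation}\label{eq:action}
s_h=x\cdot h\in C_0 .
\end{equation}
Now let $(g,h,k)\in T$, and choose $t$ with $t_v=x$ and $t_e=t_u=x\cdot g$.
The pair $(s^x,t)$ is not in the right-hand side of (F5), so $x\cdot k=t_h$.
By \eqref{eq:action}, applied to $x\cdot g$, we have $t_h=(x\cdot g)\cdot h$.
Since also $x\cdot e=x$, the elements of $A$ act on $C_0$ by permutations that multiply as $T$ prescribes.
Finally, (F6) applied to $(s^x,s^x)$ gives $(x\cdot a,x)\in N$, so $x\cdot a\ne x$.
As $C_0$ is nonempty, this is a realization in the symmetric group of $C_0$, which is finite if $B$ is.

\medskip\noindent\emph{Eliminating unions.}
Suppose that $+\notin\tau$, so that $\Adom$ is given by a term.
By introducing new variables, we may assume that $+$ occurs in $\Phi$ only in equations $z=x+y$, where in the intended solution $x$ and $y$ are unions of morphisms from some $S$ to some $S'$.
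Replace each such equation by
\[
x=\gamma\rc1_{S'}\rc\delta\qquad
y=\gamma\rc\Adom(1_{S'})\rc\delta\qquad
z=\gamma\rc\delta,
\]
where $\gamma$ and $\delta$ are new variables.
By Lemma~\ref{lem:sum}(3), the new system still has a solution in $\Sigma\DD$.
In any solution, $1_{S'}$ is a predicate by (F1), so $1_{S'}\cup\Adom(1_{S'})=\rid$ and therefore $z=x\cup y$.
The previous argument then applies unchanged.
\end{proof}

Putting our results together with Theorem~\ref{thm:known}, we obtain a dichotomy.

\begin{corollary}\label{cor:dichotomy}
Let $\tau$ consist of composition, a nonempty set of domain operations and any subset of $\{(-)\cv,+,\le,0,\rid\}$.
The following are equivalent.
\begin{enumerate}
\item $\tau$ has the finite representation property.
\item Representability of finite $\tau$-structures is decidable.
\item Finite representability of finite $\tau$-structures is decidable.
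\item $\tau$ contains the converse and none of $+$, $\Adom$ and $\Aran$.
\end{enumerate}
\end{corollary}
\begin{proof}
If item 4 fails, then $\tau$ is wild by Theorem~\ref{thm:domain} or Theorem~\ref{thm:converse}, so items 1--3 fail.
If item 4 holds, each of $\Dom$ and $\Ran$ is definable from the other, and item 1 follows from Theorem~\ref{thm:known}.
The two decision problems then coincide.
The finitely representable structures are recursively enumerable.
So are the finite non-representable ones, because representability of a given finite structure amounts to satisfiability of a first-order sentence computable from it.
This proves items 2 and 3.
\end{proof}

\section{Concluding remarks}
\label{sect:conclu}

We have shown that composition together with one domain operation, or dually one kernel operation, already makes representability undecidable and destroys the finite representation property.
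Either operation can declare sorts and force an arrow to be a quotient, thereby prescribing the converses of part of an algebra.
That part, together with the converses that exist only in a representation, suffices to simulate any finitely presented group.
This also explains the role of the converse in Theorem~\ref{thm:known}: in a finite algebra closed under it, there are no further converses left in which to hide such a computation.

Our results do not cover signatures with intersection or complement, nor those combining kernels with converse, union or reflexive-transitive closure.
In particular, Theorem~\ref{thm:known} concerns ranges in $\Rel$, and we have not determined what happens to its counterpart in $\Rel\op$.
More generally, it would be interesting to know which properties of a relational doctrine decide whether the representation problem for its range semigroups is wild.

\end{document}
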